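\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cX{\mathcal{X}}
\newcommand\cK{\mathcal{K}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\osc{\operatorname{osc}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Lip{\textup{\textsc{Lip}}}
\newcommand\Fat{\textup{\textsc{Exp-Fat}}}
\newcommand\ol{\overline}

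\begin{document}

\title[Ising fermions from the argument principle]
{Full-plane Ising fermions on $s$-embeddings from the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mahfouf's theorem that full-plane Kadanoff--Ceva
fermions on $s$-embeddings converge to the Green kernel of a conjugate Beltrami
equation. The assumptions are the original ones, and the limit of the origami
maps is only Lipschitz. The convergence of energy covariances follows. The proof
uses no crossing estimates, no random walks and no earlier regularity theory for
$s$-holomorphic functions. It rests on two sign properties: an $s$-holomorphic
function has nonnegative winding numbers, and its primitive has nonnegative
Jacobian. We also correct a normalizing constant in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}
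How much must one know about a planar Ising model in order to find the scaling
limit of its fermions? On isoradial grids the full-plane fermion is explicit, by
formulae going back to \cite{Ken}. No such formula is available on the general
$s$-embeddings of Chelkak \cite{Che}. Mahfouf \cite{Mah} nevertheless identified
the limit there, as the derivative of a generalized logarithm solving a conjugate
Beltrami equation.

His proof combines four substantial inputs. The crossing estimates of
\cite{MahRSW} make the fermion decay at infinity. An estimate of Basok \cite{Bas}
for Green functions of directed random walks on S-graphs bounds it away from the
pole. The regularity theory of \cite[Section~6]{CLR1}, also based on these walks,
gives compactness. Finally, De~Giorgi--Nash--Moser theory identifies the limit.
We show that all four can be replaced by short direct arguments. Besides the
algebra of Kadanoff--Ceva fermions, the only substantial result we quote is the
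Sto\"ilow factorization.

\subsection{$s$-embeddings and the two assumptions}
Let $G$ be an infinite planar graph with vertices $G^\bullet$ and faces $G^\circ$.
Spins live on $G^\circ$, and an edge $e$ has weight
$\exp(-2\beta J_e)=\tan\frac12\theta_e$ with $\theta_e\in(0,\frac\pi2)$. Let
$\Lambda$ be the bipartite incidence graph on $G^\bullet\cup G^\circ$. Its edges
$c=(v^\circ(c)v^\bullet(c))$ are called \emph{corners}. Its faces are called
\emph{quads}, and we identify them with the edges $e$ of $G$.

A proper full-plane $s$-embedding $\cS$ draws $\Lambda$ as a locally finite tiling
of $\C$ by non-degenerate tangential quadrilaterals, possibly non-convex, whose
shapes encode the weights (see Section~\ref{sub:formalism}). We identify vertices,
corners and quads with their images. Let $\delta_c$ be the length of $c$ and $r_e$
the inradius of $e$. The \emph{origami map} $\cQ:\Lambda\to\R$ is defined up to a
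constant by $\cQ(v^\bullet(c))-\cQ(v^\circ(c))=\delta_c$. Fix $\kappa<1$.

\begin{assumption}[$\Lip(\kappa,\delta)$]
For all vertices with $|v-v'|\ge\delta$, one has
$|\cQ(v)-\cQ(v')|\le\kappa|v-v'|$.
\end{assumption}

\begin{assumption}[$\Fat(\delta,\rho)$]
Call a quad \emph{fat} if $r_e\ge\delta\exp(-\rho/\delta)$. Every
vertex-connected cluster of non-fat quads has diameter at most $\rho$.
\end{assumption}

Both assumptions are invariant under scaling. Increasing $\rho$ weakens the second
one, so we always take $\rho\ge\delta$.

\section{Main results}

\subsection{Results in the full plane}
As in \cite{Mah}, let $(\cS^\delta)$, $\delta\to0$, be a sequence of proper
full-plane $s$-embeddings satisfying $\Lip(\kappa,\delta)$ and
$\Fat(\delta,\rho(\delta))$ with $\rho(\delta)\to0$. Assume that $\cQ^\delta$
converges locally uniformly to a function $\vartheta$, which is then
$\kappa$-Lipschitz. Put
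\[
\varsigma=e^{i\pi/4},\qquad
\eta_c=\varsigma\exp\big[-\tfrac i2\arg(v^\bullet(c)-v^\circ(c))\big].
\]
For $q,\eta\in\C$, a \emph{generalized logarithm} is a function $g$ on the
universal cover of $\C\setminus\{q\}$, locally in $W^{1,2}$, such that
$g-\ol\eta\log(z-q)$ is single-valued and $O(1+|\log|z-q||)$, and such that
\begin{equation}\label{eq:log}
dg=\ol\varsigma F\,dz+\varsigma\ol F\,d\vartheta
\end{equation}
for some function $F$. We write $F=F_\vartheta^{[\eta]}(\cdot,q)$. This is the
kernel of \cite[Section~3.8]{Mah}, written in the variable $z$; see
Remark~\ref{rem:zeta}. The correlator $\langle\chi_c\chi_a\rangle$ is recalled in
Section~\ref{sub:correlator}.

\begin{theorem}\label{thm:main}
The kernel $F_\vartheta^{[\eta]}(p,q)$ exists and is unique. It is real-linear in
$\eta$ and continuous on $\{p\ne q\}$. If corners $c^\delta$ and $a^\delta$ tend to
distinct points $p$ and $q$, then
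\[
(\delta_{a^\delta}\delta_{c^\delta})^{-\frac12}
\langle\chi_{c^\delta}\chi_{a^\delta}\rangle_{\cS^\delta}
=\frac2\pi\Re\Big[\ol{\eta_{c^\delta}}\,
F_\vartheta^{[\varsigma\eta_{a^\delta}]}(p,q)\Big]+o(1).
\]
The convergence is uniform on compact subsets of $\{p\neq q\}$.
\end{theorem}

Write $F_\vartheta^{[\eta]}=\frac12(\ol\eta F_\vartheta+\eta F^\star_\vartheta)$,
and let $\varepsilon_e$ be the product of the two spins separated by~$e$.

\begin{theorem}\label{thm:energy}
If quads $e_1=e_1^\delta$ and $e_2=e_2^\delta$ tend to distinct points $p$ and $q$,
then, with the same uniformity,
\[
\frac{\cos\theta_{e_1}\cos\theta_{e_2}}{r_{e_1}r_{e_2}}
\Cov_{\cS^\delta}(\varepsilon_{e_1},\varepsilon_{e_2})
=\frac1{\pi^2}\big(|F_\vartheta(p,q)|^2-|F^\star_\vartheta(p,q)|^2\big)+o(1).
\]
\end{theorem}

\begin{remark}
These are Theorems~2.1 and~2.2 of \cite{Mah}, with one constant corrected. The
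formulae printed there have $\frac1\pi F_\vartheta^{[\eta_a]}$ in place of
$\frac2\pi F_\vartheta^{[\varsigma\eta_a]}$, and $\frac1{4\pi^2}$ in place of
$\frac1{\pi^2}$. In \cite[Section~4.2]{Mah} the discrete form \eqref{eq:log} is
identified along a corner $c$ with $F^\bullet d\cS$, where $F^\bullet$ is the
projection of $F$ on $\eta_c\R$. Its value there is
$2\ol\varsigma F^\bullet d\cS$, see \eqref{eq:increments}, and this factor accounts
for both changes. As a check, take the critical square lattice of spacing $\ell$.
Then $\cos\theta_e/r_e=2/\ell$, $|F_0|=2/|p-q|$ and $F_0^\star=0$, so
Theorem~\ref{thm:energy} returns the classical asymptotics
$\ell^2/(\pi^2|p-q|^2)$ of \cite{Hec}.
\end{remark}

\subsection{Novelties of the proof and related works}
An $s$-holomorphic function $F$ has a primitive $I$, and its square has a
primitive $H$. The proof has three steps.
\begin{enumerate}
\item Winding numbers of $F$ are nonnegative, so a ray in the plane of values
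lifts to a path on the grid. Along this path $I$ is controlled by summation by
parts. This gives the equicontinuity of bounded $s$-holomorphic functions.
\item For the fermion, the maximum principle for $H$ on the \emph{sphere} gives
the decay at infinity. The growth at the pole is controlled by Stokes' formula for
the Jacobian of $I$.
\item A degree count gives a Liouville theorem in the continuum. It turns the
estimates of step (2) into a uniform bound, and it also identifies the limit.
\end{enumerate}

The idea of normalizing the fermion by the period of $I$ is Mahfouf's \cite{Mah}.
The function $H$ goes back to Smirnov \cite{Smi}. Its maximum principle on
$s$-embeddings is due to Chelkak \cite{Che}, and we reprove the case we need.
Proposition~\ref{prop:osc} is a form of the H\"older estimate of Chelkak, Laslier
and Russkikh \cite[Section~6]{CLR1}; only its proof is new. Playing exponential
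growth against $\Fat$, as we do in Proposition~\ref{prop:spot}, also comes from
\cite{CLR1}, and the choice of a disc there follows the classical proof of Bloch's
theorem. Dividing by an unknown maximum and passing to the limit is standard, see
\cite{CHI15}; it is applied to inverse Kasteleyn matrices in \cite{CLR2,Bas}. The
Sto\"ilow factorization is used for scaling limits in \cite{MahRSW,Bas}. The real
piecewise linear extension of $\cQ$ appears in \cite{CW}. Path lifting is a
classical tool for open mappings, and sign counting around a vertex is familiar
from the study of Tutte embeddings \cite{GGT}. We do not treat the results of
\cite{Mah} in bounded domains.

\section{Notation and regularity of $s$-holomorphic functions}

From now on, constants $C$ (large) and $\gamma$ (small) are positive and depend on
$\kappa$ only.

\subsection{The $s$-embedding formalism}\label{sub:formalism}
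We recall the algebra from \cite[Section~2]{Che}. Let $\Upsilon^\times$ be the
double cover of the set of corners that branches around every vertex of $\Lambda$
and every quad. Denote the sides of a quad $e$ by $c_{ij}=(v_j^\circ v_i^\bullet)$,
with $i,j\in\{0,1\}$. The \emph{propagation equation} reads
\begin{equation}\label{eq:prop}
X(c_{ij})=X(c_{i,1-j})\cos\theta_e+X(c_{1-i,j})\sin\theta_e,
\end{equation}
where the corners on the right are lifted to neighbours of $c_{ij}$. The embedding
comes from a complex solution $\cX$ on $\Upsilon^\times$, with
$\cX(c)^2=v^\bullet(c)-v^\circ(c)$. Put
$\xi_c=\cX(c)/|\cX(c)|=\varsigma\ol{\eta_c}$. Let $c,c'$ be the two sides of $e$ at
a vertex of $G^\bullet$, in counterclockwise order around that vertex and lifted to
neighbours. Then
\begin{equation}\label{eq:radius}
\Im\big[\ol{\cX(c)}\cX(c')\big]=r_e/\cos\theta_e .
\end{equation}
The real solutions of \eqref{eq:prop} around $e$ are the functions
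$X(c)=\Re[\cX(c)F(e)]$ with $F(e)\in\C$. A function $F$ on quads is
\emph{$s$-holomorphic} across $c$ if the two adjacent quads give the same value
$X(c)$. (Our $F$ is $\ol\varsigma$ times that of \cite{Che,Mah}.) We regard $F$ as
a piecewise constant function on $\C$. Statements about $F$ on a set refer to all
the quads and corners that meet the set.

By $\Lip(\kappa,\delta)$, every corner is shorter than $\delta$. So quads have
diameter less than $2\delta$, and every point is within $\delta$ of a vertex.
Solving for $F(e)$ with \eqref{eq:radius} gives
\begin{equation}\label{eq:FX}
\max_{c\subset e}X(c)^2\ge r_e^2|F(e)|^2/(4\delta).
\end{equation}

Cut each quad into four triangles by joining its incentre to its vertices. On the
triangle with base $c$, whose area is $r_e\delta_c/2$, extend $\cQ$ affinely with
gradient $\nabla\cQ:=\cQ_x+i\cQ_y=\xi_c^2$. The cuts are angle bisectors, so the
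extension is continuous. It is $1$-Lipschitz, and
\begin{equation}\label{eq:lip}
|\cQ(p)-\cQ(q)|\le\kappa|p-q|+5\delta\qquad\text{for all }p,q\in\C.
\end{equation}
For an $s$-holomorphic function $F$, consider the forms
\[
dI=F\,dz+\ol F\,d\cQ,\qquad dH=\tfrac12\big(\Re[F^2dz]+|F|^2d\cQ\big).
\]
They are closed in each quad. Computed from either side of a corner,
\begin{equation}\label{eq:increments}
I(v^\bullet(c))-I(v^\circ(c))=2\cX(c)X(c),\qquad
H(v^\bullet(c))-H(v^\circ(c))=X(c)^2.
\end{equation}
So $I$ and $H$ exist locally, with $|dI|\le2|F||dz|$ and $|\nabla H|\le|F|^2$. On
the triangle with base $c$, the Jacobian $J=|I_z|^2-|I_{\bar z}|^2$ equals
\begin{equation}\label{eq:jac}
J=|F|^2+\Re[F^2\nabla\cQ]=2\big(\Re[\xi_cF]\big)^2\ge0 .
\end{equation}
Constants are $s$-holomorphic. For $b\in\C$, we denote by
$I_b=I-bz-\ol b\cQ$ the primitive of $F-b$.

\subsection{The continuum equation}
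A map $g\in W^{1,2}_{\rm loc}(\Omega)$ is \emph{quasiregular} if
$|g_{\bar z}|\le k|g_z|$ almost everywhere for some $k<1$. We use the following
textbook result \cite[Chapters~3 and~5]{AIM}.

\smallskip
\noindent\textbf{Sto\"ilow factorization.} \emph{A quasiregular map can be written
as $\Phi\circ\psi$, where $\psi$ is an orientation-preserving, locally H\"older
homeomorphism of $\C$ and $\Phi$ is holomorphic in $\psi(\Omega)$.}
\smallskip

Let $\vartheta$ be $\kappa$-Lipschitz. We call $g\in W^{1,2}_{\rm loc}$ a
\emph{solution} if $dg=f\,dz+\ol f\,d\vartheta$ for some function $f$. Since
$|\vartheta_z|=|\vartheta_{\bar z}|\le\kappa/2$, the function $f$ is determined by
$g$, and $g$ is quasiregular with $k=\kappa/(2-\kappa)$. For every $b\in\C$, the
map $g_b=g-bz-\ol b\vartheta$ is again a solution.

\begin{lemma}\label{lem:liouville}
Let $g$ be a single-valued solution in $\C\setminus\{0\}$. If $g=O(\log\frac1{|z|})$
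at $0$ and $g=o(|z|)$ at infinity, then $g$ is constant.
\end{lemma}

\begin{proof}
Let $b\ne0$, and factor $g_b=\Phi\circ\psi$ with $\psi(0)=0$. As $\psi$ is
H\"older, $\Phi$ grows at most logarithmically at $0$, so it is entire. At infinity,
$|g_b+bz|\le(\kappa|b|+o(1))|z|$. Hence $g_b$ tends to infinity and winds once
along large circles. So $\Phi$ is a polynomial of degree one, and $g_b$ is
injective.

Suppose that $g(p)\ne g(q)$. Since $|\vartheta(p)-\vartheta(q)|<|p-q|$, the equation
\[
b(p-q)+\ol b(\vartheta(p)-\vartheta(q))=g(p)-g(q)
\]
has a solution $b\neq0$. Then $g_b(p)=g_b(q)$, a contradiction.
\end{proof}

In particular, the kernel $F_\vartheta^{[\eta]}$ is unique if it exists.

\begin{remark}\label{rem:zeta}
In \cite{Mah} the generalized logarithm is defined in a quasiconformal coordinate
$\zeta$ with $z_\zeta\ol z_\zeta=\vartheta_\zeta^2$ and
$|\vartheta_\zeta|<|z_\zeta|$, by the equation
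$g_{\bar\zeta}=\ol\nu\,\ol{g_\zeta}$, where $\nu=\vartheta_\zeta/z_\zeta$. Define $f$
by $g_\zeta=fz_\zeta+\ol f\vartheta_\zeta$. The equation then becomes
$g_{\bar\zeta}=fz_{\bar\zeta}+\ol f\vartheta_{\bar\zeta}$, which is \eqref{eq:log}
with $f=\ol\varsigma F$. A quasiconformal change of variable preserves
$W^{1,2}_{\rm loc}$ and logarithmic growth, so the two definitions agree. We make
no further use of $\zeta$.
\end{remark}

\subsection{The argument principle and path lifting}
For a corner $c$ between quads $e$ and $e'$, let $F[c]$ be the segment
$[F(e),F(e')]$. If $F$ is $s$-holomorphic across $c$, then
\begin{equation}\label{eq:segment}
\Re[\cX(c)f]=X(c)\qquad\text{for all }f\in F[c].
\end{equation}
Going counterclockwise around a vertex $v$, these segments form a closed polygonal
line $P_v$. Distinct corners at $v$ have distinct directions $\xi_c^2$, so no two
non-degenerate sides of $P_v$ are parallel.

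\begin{lemma}\label{lem:winding}
The winding number of $P_v$ around any point off $P_v$ is nonnegative.
\end{lemma}

\begin{proof}
Subtracting a constant from $F$, we may take the point to be $0$. Carry a pair
$(\xi,f)$ once around $v$. When crossing a corner $c$, keep $\xi=\xi_c$ and move $f$
along $F[c]$. When crossing a quad, keep $f$ and turn $\xi$ counterclockwise by
half the angle of the quad at $v$. If $n$ is the winding number, a continuous
argument $\omega$ of $\xi f$ gains $\pi+2\pi n$ in total. During a move of the
first kind $\Re[\xi f]$ is constant, so $\lfloor\omega/\pi-\frac12\rfloor$ is
constant. During a move of the second kind $\omega$ increases. Hence $1+2n\ge0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $W$ be a finite set of vertices, and let $F$ be $s$-holomorphic across all
corners with an endpoint in $W$. Let $f_0$ be the value of $F$ on a quad with a
vertex $v_0\in W$. For every $|\alpha|=1$ and $\epsilon>0$, there are a walk
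$v_0,\dots,v_n$ along corners $c_k=(v_{k-1}v_k)$, stopped when it first leaves $W$,
and points $f_k\in F[c_k]$, such that
\begin{equation}\label{eq:lift}
\sum_{k=1}^n|f_k-f_{k-1}|\le\Re[\ol\alpha(f_n-f_0)]+\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Follow any path from $v_0$ out of $W$, taking $f_k=f_0$, until it reaches a vertex
$v\in W$ around which $F$ is not constant. If this never happens, we are done.
Otherwise some corner $c$ at $v$ has a non-degenerate segment $F[c]$ with endpoint
$f_0$.

Consider the segments $F[\cdot]$ of all corners with an endpoint in $W$. Let $E$ be
the finite set formed by their endpoints and by the intersection points of
non-parallel ones. Choose $f'\in F[c]\setminus E$ close to $f_0$, and a line $L$
through $f'$ that avoids $E$ and is oriented in a direction close to $\alpha$.

When $L$ crosses the segment of a corner $(uu')$ with $u\in W$, the winding number
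of $P_u$ changes by $\pm1$. If $u'\in W$ too, that of $P_{u'}$ changes by the
opposite amount, because the two polygons traverse the segment in opposite
directions. Say that $L$ \emph{enters} $u$ when the winding number of $P_u$ goes
up, and \emph{leaves} $u$ when it goes down.

If $L$ enters $u\in W$, the winding number becomes at least $1$ by
Lemma~\ref{lem:winding}. It is $0$ far along $L$. So $L$ leaves $u$ at a later
point, which lies on the segment of some corner $(uu')$. Step to $u'$, and take
this point as the next $f_k$. Either $u'\notin W$ and we stop, or $L$ enters $u'$
at this point and we repeat.

Start this procedure at $f'$, where $L$ either enters $v$ or leaves it through $c$.
In the second case, first step along $c$ with $f_k=f'$. The points advance strictly
along $L$ and there are finitely many crossings, so the walk leaves $W$. The sum in
\eqref{eq:lift} is at most $|f'-f_0|+|f_n-f'|$, and $|f_n-f'|$ is at most the
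diameter of $E$. This gives \eqref{eq:lift} if $f'$ and the direction of $L$ are
close enough to $f_0$ and $\alpha$.
\end{proof}

\subsection{Regularity theory}
The next proposition and its corollary use only $\Lip(\kappa,\delta)$.

\begin{proposition}\label{prop:osc}
There is $t=t(\kappa)\in(0,1)$ with the following property. Let $F$ be
$s$-holomorphic in $B(p,r)$, with $\delta\le tr$ and with values in a closed disc
of radius $M$. Then its values on $B(p,tr)$ lie in a closed disc of radius
$(1-t)M$.
\end{proposition}

\begin{proof}
Suppose not, and take counterexamples $F_n$ with $t_n\to0$. Normalize them so that
$p=0$, $r=1$ and $|F_n|\le1$. Along a subsequence, the origami maps converge to a
$\kappa$-Lipschitz function $\vartheta$, the $2$-Lipschitz primitives $I_n$ converge
to some $g$ in $B(0,1)$ (after adding constants), and the sets $F_n(B(0,t_n))$
converge to a compact subset of the closed unit disc. This subset fits in no
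smaller disc, so it contains two distinct points $b_+,b_-$ of the unit circle.

\emph{Step 1: $g$ is a solution.} Jacobians of uniformly Lipschitz, uniformly
convergent maps converge as distributions, by one integration by parts. So
\eqref{eq:jac}, applied to $F_n-b$, shows that $g_b$ has nonnegative Jacobian
almost everywhere. At almost every point this holds for all rational $b$, hence for
all $b$. At such a point choose $b$ with $(g_b)_z=0$, which is possible since
$|\vartheta_z|<1$. The Jacobian of $g_b$ is then $-|(g_b)_{\bar z}|^2$. So $dg_b=0$
there, that is, $dg=b\,dz+\ol b\,d\vartheta$.

\emph{Step 2: $g_b$ is constant for $b=b_\pm$.} Apply Lemma~\ref{lem:lift} with
$\alpha=b$ and $\epsilon=1/n$, taking for $W$ the vertices in $B(0,\frac12)$. Start
from a quad that meets $B(0,t_n)$ and whose value $f_0$ tends to $b$. As
$|F_n|\le1$, the right side of \eqref{eq:lift} tends to $0$. By \eqref{eq:segment},
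the increment of $(I_n)_b$ along $c_k$ is
\[
(f_k-b)(v_k-v_{k-1})+\ol{(f_k-b)}\,\big(\cQ_n(v_k)-\cQ_n(v_{k-1})\big).
\]
Summation by parts gives, for all $j$,
\[
|(I_n)_b(v_j)-(I_n)_b(v_0)|\le4\Big(|f_0-b|+\sum_k|f_k-f_{k-1}|\Big)\to0 .
\]
A subsequential Hausdorff limit of the walks is a continuum joining $0$ to the
circle $|z|=\frac12$, and $g_b$ is constant on it. By Step~1 and the Sto\"ilow
factorization, $g_b$ is constant in $B(0,1)$.

Subtracting, we find that $(b_+-b_-)z+\ol{(b_+-b_-)}\vartheta$ is constant. This is
impossible, since $\vartheta$ is $\kappa$-Lipschitz.
\end{proof}

\begin{corollary}\label{cor:compact}
\textup{(a)} For each $\epsilon>0$ there is $t=t(\kappa,\epsilon)\in(0,1)$ such that
\[
\osc_{B(p,tr)}F\le\epsilon\sup\nolimits_{B(p,r)}|F|
\]
whenever $F$ is $s$-holomorphic in $B(p,r)$ and $\delta\le tr$.

\textup{(b)} Let $\delta_n\to0$ and $\cQ_n\to\vartheta$. Suppose that on each
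compact subset of a domain, the functions $F_n$ are eventually $s$-holomorphic and
uniformly bounded. Then a subsequence converges locally uniformly to a continuous
function $f$. The form $f\,dz+\ol f\,d\vartheta$ is closed, and its periods are the
limits of those of $dI_n$.
\end{corollary}

\begin{proof}
Iterate Proposition~\ref{prop:osc} to get (a). Part (b) follows from (a), the
Arzel\`a--Ascoli argument, and the weak-$*$ convergence $d\cQ_n\to d\vartheta$.
\end{proof}

We next show that a large value of $F$ can be detected both by $H$ and by $J$.
This is the only step that uses $\Fat(\delta,\rho)$.

\begin{proposition}\label{prop:spot}
Let $F$ be $s$-holomorphic in $B=B(p,r)$ with $r\ge C\rho$, and let $m=|F(p)|>0$.
Then
\begin{enumerate}
\item[(i)] the oscillation of $H$ over the vertices in $B$ is at least $\gamma rm^2$;
\item[(ii)] $B$ contains a square or a quad $U$ with
$\int_UJ\ge\gamma\,rm\max\{rm,\osc_UI\}$.
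\end{enumerate}
\end{proposition}

\begin{proof}
Let $\epsilon=(1-\kappa)/24$, and let $t=t(\kappa,\epsilon/2)$ be given by
Corollary~\ref{cor:compact}(a). Put
\[
K=\frac{100}{(1-\kappa)t},\qquad \ell_k=\max\{2^{-k}r/8,\,K\delta\},\qquad
N=\Big\lfloor\frac r{4K\delta}\Big\rfloor .
\]
Start from $p_0=p$. As long as it is possible and $k<N$, choose
$p_{k+1}\in B(p_k,\ell_k)$ with $|F(p_{k+1})|\ge2|F(p_k)|$. Since
$\sum_{k<N}\ell_k\le r/2$, all these discs lie in $B(p,r/2)$.

\emph{Case 1: the construction stops at some $k<N$.} Let $b=F(p_k)$, $\mu=|b|$ and
$s=t\ell_k$. Then $\mu\ge m$ and $\mu s\ge trm/8$. We have $|F|\le2\mu$ on
$B(p_k,\ell_k)$, so $|F-b|\le\epsilon\mu$ on $B(p_k,s)$. Let $U$ be the square of
side $s$ centred at $p_k$, with a side parallel to $\tau=\ol b^2/\mu^2$. By
\eqref{eq:jac} and the definition of $H$, on $U$ we have
\[
\min\{J,\,2\partial_\tau H\}\ge\mu^2(1+\partial_\tau\cQ-6\epsilon).
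\]
By \eqref{eq:lip}, the integral of the right side along each chord of $U$ parallel
to $\tau$ is at least $(1-\kappa)\mu^2s/2$. Therefore
$\int_UJ\ge(1-\kappa)\mu^2s^2/2$, while $\osc_UI\le6\mu s$. This proves (ii). Along
the central chord, $H$ grows by at least $(1-\kappa)\mu^2s/4$. Moving the endpoints
to nearby vertices costs at most $8\mu^2\delta\le(1-\kappa)\mu^2s/8$. This
proves~(i).

\emph{Case 2: the construction reaches $p_N$.} Then $|F(p_N)|\ge2^Nm$. We claim that
some fat quad $U\subset B$ has $\mu:=|F(U)|\ge2^{N-1}m$. If the quad of $p_N$ is not
fat, let $W$ be the vertex set of its cluster. Apply Lemma~\ref{lem:lift} with
$f_0=F(p_N)$, $\alpha=f_0/|f_0|$ and $\epsilon=|f_0|/2$. It gives
$|f_n|\ge|f_0|/2$. The two quads adjacent to $c_n$ touch the cluster without
belonging to it, so they are fat, and one of them has $|F|\ge|f_n|$. It lies in $B$
because the cluster has diameter at most $\rho$. This proves the claim.

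If $C$ is large, then $2^{N-1}\ge(r/\delta)\exp(3\rho/\delta)$, and so
$\delta\mu\exp(-3\rho/\delta)\ge rm$. Now \eqref{eq:FX}, \eqref{eq:increments} and
\eqref{eq:jac} give
\[
\max_{c\subset U}X(c)^2\ge\frac{r_U^2\mu^2}{4\delta}\ge\frac{rm^2}4,\qquad
\int_UJ=r_U\sum_{c\subset U}X(c)^2\ge\frac{r_U^3\mu^2}{4\delta}
\ge\frac{rm\cdot\delta\mu}4 .
\]
The first inequality is (i). The second gives (ii), because $\delta\mu\ge rm$ and
$\osc_UI\le4\delta\mu$.
\end{proof}

\section{A uniform bound on the full-plane fermion}

\subsection{The full-plane correlator}\label{sub:correlator}
Exhaust $G$ by finite connected boxes $G_N$ with wired boundary conditions. Each
$G_N$ is a graph on the sphere, and its outer face is a single vertex of
$G_N^\circ$. Fix a corner $a$ and consider the Kadanoff--Ceva correlator
\[
X_N(c)=\mathbb E_{G_N}\big[\mu_{v^\bullet(c)}\sigma_{v^\circ(c)}\,
\mu_{v^\bullet(a)}\sigma_{v^\circ(a)}\big].
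\]
We use the following standard facts \cite{CCK,Che}. The function $X_N$ satisfies
\eqref{eq:prop} around every quad of $G_N$. It lives on the double cover that
branches around all quads and all vertices, \emph{including the outer face}, except
$v^\bullet(a)$ and $v^\circ(a)$. Equivalently, it lives on $\Upsilon^\times$ and
takes the two values $\pm1$ on the two sides of $a$. To fix the global sign, we take
the value $+1$ on the right of $a$, oriented from $v^\circ(a)$ to $v^\bullet(a)$.

The value $X_N(c)$ is a fixed finite combination of spin correlations, each of them
monotone in $N$. It therefore has a limit, denoted by $\langle\chi_c\chi_a\rangle$.
For $c\neq a$, one has $\langle\chi_c\chi_a\rangle=-\langle\chi_a\chi_c\rangle$.

Define $F_a$ by
\begin{equation}\label{eq:Fa}
\Re[\cX(c)F_a(e)]=\delta_a^{-1/2}\langle\chi_c\chi_a\rangle,\qquad c\subset e .
\end{equation}
It is $s$-holomorphic across every corner other than $a$. Let $I$, $H$ and $J$ be
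associated with $F_a$. By \eqref{eq:increments}, $H$ is single-valued, and the
increments of $I$ along the right and left sides of $a$ are $2\xi_a$ and $-2\xi_a$.
So $dI$ has period $4\xi_a$ around $a$. Below, $a$ also denotes the midpoint of this
corner.

\subsection{Control outside and inside a circle}
Fix $R\ge10\delta$.

\begin{lemma}\label{lem:outside}
Let $\Gamma$ be the set of vertices within distance $2\delta$ of the circle
$|z-a|=R$. Then $\min_\Gamma H\le H(v)\le\max_\Gamma H$ for every vertex $v$ outside
this circle.
\end{lemma}

\begin{proof}
By passing to the limit, it suffices to treat the function $H_N$ on
$G_N^\bullet\cup G_N^\circ$ whose increments are $X_N(c)^2$, for $N$ large. Write
$X=X_N$.

Let $v_0^\bullet\ne v^\bullet(a)$. Since $X$ branches around $v_0^\bullet$, there are
two possibilities. Either $X$ vanishes on all corners at $v_0^\bullet$, or some quad
$e$ at $v_0^\bullet$ has $X(c_{00})X(c_{01})\le0$ with the two factors not both zero.
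In the first case $X$ vanishes on all quads at $v_0^\bullet$ by \eqref{eq:prop}, so
$H_N$ takes the same value at $v_0^\bullet$ and at all its neighbours in
$G_N^\bullet$. In the second case,
\[
|X(c_{10})|=\frac{|X(c_{00})|+|X(c_{01})|\cos\theta_e}{\sin\theta_e}>|X(c_{00})|,
\]
so $H_N(v_1^\bullet)>H_N(v_0^\bullet)$.

It follows that every vertex of $G_N^\bullet$ is joined to $v^\bullet(a)$ by a path
along which $H_N$ does not decrease. Indeed, consider the vertices reachable from it
by such paths, and among them those that maximize $H_N$. If $v^\bullet(a)$ were not
reachable, the set of maximizers would contain all its neighbours, which is
impossible in a connected graph. Exchanging $\cos$ and $\sin$ shows in the same way
that every vertex of $G_N^\circ$ is joined to $v^\circ(a)$ by a path along which
$H_N$ does not increase.

Such paths meet $\Gamma$ if they start outside the circle. This gives the upper
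bound on $G^\bullet$ and the lower bound on $G^\circ$. The other two bounds follow
from $H_N(v^\circ(c))\le H_N(v^\bullet(c))$.
\end{proof}

\begin{lemma}\label{lem:inside}
Let $U\subset B(a,R)$ be a square or a quad that does not meet the corner~$a$. Then
\[
\int_UJ\le\Big(4+4\pi R\max_{|z-a|=R}|F_a|\Big)\osc_UI .
\]
\end{lemma}

\begin{proof}
Write $\ol{\xi_a}I=I^1+iI^2$. The period of $\ol{\xi_a}\,dI$ is real, so $I^2$ is
single-valued. Put
\[
\varphi=\min\{(I^2-\min\nolimits_UI^2)_+,\ \osc_UI^2\}.
\]
By \eqref{eq:jac}, the form $dI^1\wedge d\varphi$ is nonnegative, and it equals
$J\,dx\wedge dy$ almost everywhere on $U$. Let $D$ be the disc $B(a,R)$ slit along
$a$. Stokes' formula gives
\[
\int_UJ\le\int_DdI^1\wedge d\varphi=-\oint_{\partial D}\varphi\,dI^1
\le\osc_UI\oint_{\partial D}|dI| .
\]
Each side of the slit contributes $2$ to the last integral, and
$|dI|\le2|F_a||dz|$ on the circle.
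\end{proof}

\subsection{The bound}

\begin{proposition}\label{prop:bound}
If $|p-a|\ge C\rho$, then $|F_a(p)|\le C/|p-a|$.
\end{proposition}

\begin{proof}
Scaling the embedding by $s$ divides $F_a$ by $s$. So if the statement fails, there
are embeddings with $\delta_n\le\rho_n\to0$ and corners $a_n$ centred at $0$ such
that the functions $F_n=F_{a_n}$ satisfy
\[
M_n:=\max_{1\le|z|\le2}|F_n|\to\infty .
\]
Along a subsequence, the origami maps converge to a $\kappa$-Lipschitz function
$\vartheta$.

We apply Proposition~\ref{prop:spot} in $B(p,|p|/4)$, together with the two lemmas
above for $R=\frac32$. If $C\rho_n\le|p|\le1$, part (ii) and Lemma~\ref{lem:inside}
give
\[
|F_n(p)|\le CM_n|p|^{-1}.
\]
If $|p|\ge2$, we use part (i) and Lemma~\ref{lem:outside}. Since
$\osc_\Gamma H_n\le CM_n^2$, they give
\[
|F_n(p)|\le CM_n|p|^{-1/2}.
\]
By Corollary~\ref{cor:compact}(b), a subsequence of $F_n/M_n$ converges locally
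uniformly in $\C\setminus\{0\}$ to a function $f$ with $\max_{1\le|z|\le2}|f|=1$. The
period of $f\,dz+\ol f\,d\vartheta$ is $\lim4\xi_{a_n}/M_n=0$. Its primitive is
therefore a single-valued solution, which is $O(\log\frac1{|z|})$ at $0$ and
$O(|z|^{1/2})$ at infinity. By Lemma~\ref{lem:liouville}, $f=0$. This is a
contradiction.
\end{proof}

\section{Proofs of convergence statements}

We first remove the dependence on the direction of $a$. Let $a,a'$ be adjacent sides
of a quad $e'$, so that $\xi_a$ and $\xi_{a'}$ are linearly independent over $\R$.
For a quad $e$ disjoint from $e'$, let $\cK(e,e'):\C\to\C$ be the real-linear map
that sends $\xi_a$ to $F_a(e)$ and $\xi_{a'}$ to $F_{a'}(e)$. By \eqref{eq:Fa} and
antisymmetry,
\begin{equation}\label{eq:dual}
\Re[\xi_c\,\cK(e,e')\lambda]=-\Re[\lambda F_c(e')]
\qquad\text{for all }c\subset e,\ \lambda\in\C .
\end{equation}
Indeed, this holds for $\lambda=\xi_a,\xi_{a'}$, and both sides are real-linear.
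Consequently, for all sides $c$ of $e$ and $a$ of $e'$,
\begin{equation}\label{eq:K}
\langle\chi_c\chi_a\rangle=\Re[\cX(c)\,\cK(e,e')\cX(a)] .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda$ with $|\lambda|=1$, and let quads $e'_\delta$ tend to a point $q$. The
function $F^\delta=\cK^\delta(\cdot,e'_\delta)\lambda$ is a real-linear combination
of $F_a$ and $F_{a'}$. So it is $s$-holomorphic away from $e'_\delta$, and its
primitive has period $4\lambda$.

Let $d=\dist(p,e'_\delta)\ge C\rho$. By \eqref{eq:jac}, \eqref{eq:dual} and
Proposition~\ref{prop:bound}, the Jacobian of this primitive is at most $C/d^2$ on
$B(p,d/2)$. Proposition~\ref{prop:spot}(ii) then gives $|F^\delta(p)|\le C/d$.

By Corollary~\ref{cor:compact}(b), every subsequence of $F^\delta$ has a further
subsequence that converges locally uniformly in $\C\setminus\{q\}$. Any such limit
$f$ is continuous and satisfies $|f|\le C/|z-q|$, and the form
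$f\,dz+\ol f\,d\vartheta$ is closed with period $4\lambda$. So $\frac\pi2$ times its
primitive is a generalized logarithm with $\eta=i\ol\lambda$. This proves that the
kernel exists. By Lemma~\ref{lem:liouville} it is unique, so the whole sequence
converges:
\begin{equation}\label{eq:limit}
\cK^\delta(e_\delta,e'_\delta)\lambda\ \longrightarrow\
\frac2\pi\,\ol\varsigma\,F_\vartheta^{[i\ol\lambda]}(p,q)
\qquad\text{whenever }e_\delta\to p\ne q,\ e'_\delta\to q .
\end{equation}
By linearity, \eqref{eq:limit} holds for all $\lambda$, uniformly on bounded sets,
and the limit is real-linear in $\lambda$. It holds for all approximating sequences
of quads. Hence the limit is continuous in $(p,q)$, and the convergence is uniform
on compact subsets of $\{p\ne q\}$.

It remains to insert \eqref{eq:limit} into \eqref{eq:K}, using
$\ol\varsigma\xi_c=\ol{\eta_c}$ and $i\ol{\xi_a}=\varsigma\eta_a$.
\end{proof}

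\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Choose sides $c,c'$ of $e_1$ and $a,a'$ of $e_2$ as in \eqref{eq:radius}. The
Pfaffian identity for four fermions (see \cite{CCK} or
\cite[Proposition~2.24]{CHI21}) reads
\[
\Cov(\varepsilon_{e_1},\varepsilon_{e_2})
=\langle\chi_c\chi_{a'}\rangle\langle\chi_{c'}\chi_a\rangle
-\langle\chi_c\chi_a\rangle\langle\chi_{c'}\chi_{a'}\rangle .
\]
By \eqref{eq:K}, $\langle\chi_c\chi_a\rangle$ is the Euclidean scalar product of
$\ol{\cX(c)}$ and $\cK(e_1,e_2)\cX(a)$. Taking determinants and using
\eqref{eq:radius}, we obtain the exact formula
\[
\Cov(\varepsilon_{e_1},\varepsilon_{e_2})
=\frac{r_{e_1}r_{e_2}}{\cos\theta_{e_1}\cos\theta_{e_2}}\,\det\cK(e_1,e_2).
\]
By \eqref{eq:limit}, $\cK^\delta(e_1,e_2)$ converges to the map
$\lambda\mapsto\frac{\ol\varsigma}\pi(-i\lambda F_\vartheta+i\ol\lambda F_\vartheta^\star)$,
whose determinant is $\pi^{-2}(|F_\vartheta|^2-|F^\star_\vartheta|^2)$.
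\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial
differential equations and quasiconformal mappings in the plane}, Princeton
University Press, 2009.

\bibitem{Bas} M.~Basok, \emph{Dimers on Riemann surfaces and compactified free
field}, arXiv:2309.14522.

\bibitem{Che} D.~Chelkak, \emph{Ising model and s-embeddings of planar graphs},
Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:2006.14559.

\bibitem{CCK} D.~Chelkak, D.~Cimasoni and A.~Kassel, \emph{Revisiting the
combinatorics of the 2D Ising model}, Ann. Inst. Henri Poincar\'e D 4 (2017);
arXiv:1507.08242.

\bibitem{CHI15} D.~Chelkak, C.~Hongler and K.~Izyurov, \emph{Conformal invariance
of spin correlations in the planar Ising model}, Ann. of Math. 181 (2015);
arXiv:1202.2838.

\bibitem{CHI21} D.~Chelkak, C.~Hongler and K.~Izyurov, \emph{Correlations of
primary fields in the critical Ising model}, arXiv:2103.10263.

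\bibitem{CLR1} D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Dimer model and
holomorphic functions on t-embeddings of planar graphs}, Proc. Lond. Math. Soc. 126
(2023); arXiv:2001.11871.

\bibitem{CLR2} D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Bipartite dimer model:
perfect t-embeddings and Lorentz-minimal surfaces}, arXiv:2109.06272.

\bibitem{CW} D.~Chelkak and Y.~Wei, \emph{Strong RSW estimates for the FK-Ising
model on s-embeddings}, arXiv:2610.11990.

\bibitem{GGT} S.~Gortler, C.~Gotsman and D.~Thurston, \emph{Discrete one-forms on
meshes and applications to 3D mesh parameterization}, Comput. Aided Geom. Design 23
(2006).

\bibitem{Hec} R.~Hecht, \emph{Correlation functions for the two-dimensional Ising
model}, Phys. Rev. 158 (1967).

\bibitem{Ken} R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar
graphs}, Invent. Math. 150 (2002).

\bibitem{MahRSW} R.~Mahfouf, \emph{Crossing estimates for the Ising model on general
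s-embeddings}, arXiv:2309.08470.

\bibitem{Mah} R.~Mahfouf, \emph{From the planar Ising model to quasiconformal
mappings}, arXiv:2512.20361.

\bibitem{Smi} S.~Smirnov, \emph{Conformal invariance in random cluster models.
I.~Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010).

\end{thebibliography}

\end{document}
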